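# Stochastic background of relic gravitons for arbitrary wave functions of a bouncing quantum universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a Gaussian wave function, the Bohmian bounce of a universe with dust and radiation gives a relic graviton spectrum $\Omega_{GW}\propto f^2$, far too weak to be observed. Here arbitrary wave functions are treated. Let $f_b$ be the frequency set by the smallest scale factor. For every integer $m\ge1$, the energy in a given octave below $f_b$ is bounded by a multiple of $f_b^4(f/f_b)^{4-2m}$, except on trajectories of Born probability at most $1/(m+1)+\epsilon$. Both the exponent and the probability are optimal. In particular, a state with two wave packets gives a flat spectrum with probability approaching $1/2$, and this spectrum can be within reach of the Einstein Telescope. Hence a detection of relic gravitons would not by itself exclude the model.

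## I. Introduction

In de Broglie–Bohm quantum cosmology, the Wheeler–DeWitt wave function guides the scale factor through a bounce, and tensor perturbations are amplified along the resulting trajectory [1]. Bessada, Pinto-Neto, Siffert and Miranda [2] computed this graviton background for dust and radiation. They found a very small $\Omega_{GW}\propto f^2$ at detector frequencies and concluded that a detection would exclude such models. Pinto-Neto and Scardua [3] reached the same conclusion after adding a nearly stiff fluid.

Both calculations use one Gaussian wave function, which no known principle selects. Mazde, Mickel and Peter [4] studied superpositions of two bouncing states numerically, in an affine quantization, and found that the spectrum can change significantly. Repeated bounces of a prescribed scale factor are also known to redden a spectrum [5]. The profile-independent bounds of Ageeva and Stepanov [6] are lower bounds on graviton production. These works do not determine how large the background can be for a general state, or how likely a large background is.

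In this paper we answer both questions for the model of Ref. [2]. We weight the trajectories by the Born rule, as Ref. [7] did for the occurrence of singularities. The main result is that, for $f\ll f_b$, the largest possible probability of a graviton number of order $(f_b/f)^{2s}$ or more is exactly
$$1/\lceil s\rceil ,$$
where $\lceil s\rceil$ is the least integer not below $s$. The Gaussian has $s=1$, and a flat $\Omega_{GW}$ has $s=2$.

Section II describes the trajectories and Section III the graviton energy density. In Section IV we prove the bound, construct states that attain it, and evaluate their amplitudes. Section V contains the conclusions.

## II. Bohmian trajectories in a bouncing quantum cosmological model

### A. Quantum evolution of the background

We take flat spatial sections of finite comoving volume and use natural units. Radiation supplies the clock, which is the conformal time $\eta$. After a complex conjugation and a constant rescaling, the background equations of Ref. [2] are
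$$i\partial_\eta\Psi=-\tfrac12\partial_b^2\Psi,\qquad b'=\operatorname{Im}\frac{\partial_b\Psi}{\Psi},\tag{1}$$
where $b>0$ is the scale factor of the pure radiation universe.

We allow Dirichlet or Neumann conditions at $b=0$, and extend $\Psi$ to a normalized odd or even function of $x\in\mathbb R$. All moments of the energy are assumed finite, so that $\Psi$ is smooth. The higher moments will not enter the bound. With $p=-i\partial_x$, put
$$v=\|p\Psi\|.$$
Thus $v^2/2$ is the mean conformal energy of the radiation.

The function
$$F(b,\eta)=\int_{-b}^{b}|\Psi(x,\eta)|^2dx\tag{2}$$
is constant along trajectories [8]. Both of its partial derivatives vanish at a node. By Sard's theorem, for almost every $u\in(0,1)$ the level set $F=u$ avoids the nodes and is a smooth trajectory $b_u(\eta)>0$ defined for all times.

The trajectories are ordered by $u$, and the Born distribution is the uniform distribution of $u$. We write $\mathbb E$ for the average over $u$. For even $w\ge0$ and odd real $U$, Eq. (1) gives
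$$\mathbb E\big[w(b)\,(b'-U(b))^2\big]\le\int w\,|(p-U)\Psi|^2dx.\tag{3}$$
In particular $\mathbb E\,b'^2\le v^2$.

### B. Inclusion of dust

As in Ref. [2], dust is added classically. We take the full scale factor to be
$$a=b+\frac{b^2}{4a_{eq}}.\tag{4}$$
When $b'$ is constant, this solves the dust–radiation Friedmann equation $a'^2=b'^2(1+a/a_{eq})$. For the Gaussian trajectory $b=a_b\sqrt{1+\eta^2/\eta_b^2}$, it is the scale factor of Ref. [2] plus the negligible constant $a_b^2/4a_{eq}$. The conformal Hubble rate is
$$\mathcal H=\frac{a'}a=\nu(b)\frac{b'}b,\qquad 1\le\nu\le2,\qquad\Big|\frac{d\nu}{d\ln b}\Big|\le\frac14.\tag{5}$$

We measure the depth of a trajectory by
$$k_b=v/b_{\min},\qquad b_{\min}=\inf_\eta b(\eta).$$
For $b=v\sqrt{\eta^2+\eta_b^2}$ one has $k_b=1/\eta_b$.

## III. Energy density of relic gravitons

Each polarization obeys $(a^2h')'+k^2a^2h=0$. For $Z=(kah,\;ah')^{T}$ this reads
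$$Z'=\begin{pmatrix}\mathcal H&k\\-k&-\mathcal H\end{pmatrix}Z.\tag{6}$$
Let $\mathsf T\in SL(2,\mathbb R)$ be the transfer matrix from $\eta_i$ to $\eta_f$, and let $r=\ln\|\mathsf T\|$.

The vacuum at $\eta_i$ is $Z=\sqrt{k/2}\,(1,-i)^T$. It evolves to $|Z|^2=k(1+2N_k)$, where
$$N_k=\sinh^2r$$
is the graviton number. We sum over polarizations, subtract the zero-point energy, and let $\eta_f$ be the present time. The energy density per unit $\ln k$ is then $k^4N_k/\pi^2a_0^4$, so
$$\Omega_{GW}=\Omega_*\Big(\frac f{f_b}\Big)^4N_k,\qquad\Omega_*=\frac{16\pi^2\ell_{\rm Pl}^2f_b^4}{H_0^2}.\tag{7}$$
Here $f=k/2\pi a_0$, $f_b=k_b/2\pi a_0$ and $\ell_{\rm Pl}^2=8\pi G/3$. The energy in an octave is controlled by
$$\bar N(\kappa)=\frac1\kappa\int_\kappa^{2\kappa}N_k\,dk.$$

We will use the first trace identity [9, 6]: for smooth $\mathcal H$ of compact support,
$$\int_0^\infty\ln(1+N_k)\,dk=\frac\pi2\int\mathcal H^2d\eta.$$
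Approximate the restriction of $\mathcal H$ to a finite interval in $L^2$, and use Fatou's lemma and $\tanh^2r\le\ln(1+N_k)$. This gives
$$\int_0^\infty\tanh^2r\,dk\le\frac\pi2\int_{\eta_i}^{\eta_f}\mathcal H^2d\eta.\tag{8}$$

## IV. Relic gravitons in a dust–radiation universe with an arbitrary wave function

**Theorem 1.** *For an integer $m\ge1$ and $\epsilon,\delta\in(0,1)$, there is a constant $C=C(m,\epsilon,\delta)$ with the following property. Suppose that*
$$\operatorname{Prob}_\Psi(|p|<\delta v)\le\frac{\epsilon^2}{64},\qquad\frac v{a_{eq}}\le\kappa\le v^2.\tag{9}$$
*Then, with Born probability at least $\frac m{m+1}-\epsilon$,*
$$\bar N(\kappa)\le C\Big(1+\frac{k_b}\kappa\Big)^{2m}\tag{10}$$
*for all times $\eta_i<\eta_f$ at which $b\ge v/\kappa$.*

Every state satisfies the first condition for some $\delta$, which depends only on its energy distribution. The second condition says that the modes cross the Hubble radius in the radiation era, and that one graviton has at most about the energy of all the radiation. The condition $b\ge v/\kappa$ places the modes inside the classical Hubble radius at the initial and final times.

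The proof occupies Subsections A–C. There $C$ denotes constants depending only on $m,\epsilon,\delta$, and $k\in[\kappa,2\kappa]$.

### A. Scale factor

A trajectory with label $u$ can approach the origin only if a probability $u$ approaches it too. A free wave packet passes the origin only once, so the number of deep bounces is limited. Put $u_0=\frac1{m+1}+\frac\epsilon2$.

**Lemma 1.** *There are at most $m$ times $\tau_j$ such that every trajectory with $u\ge u_0$ satisfies, for all $\eta$,*
$$b(\eta)\ge c\,v\,d(\eta),\qquad d(\eta)=\min_j|\eta-\tau_j|,\qquad c=\frac{\epsilon\delta^2}{56(m+1)}.\tag{11}$$

*Proof.* Let $B(\eta)$ be the least $b$ with $F(b,\eta)=u_0$. It suffices to prove (11) for $B$. Since $\sup|\Psi|^2\le\|\Psi\|\,\|p\Psi\|=v$, we have $B\ge u_0/2v$.

Attach to each $\eta$ the closed interval with centre $\eta$ and radius $B(\eta)/cv$. Suppose that $m+1$ of these intervals, with centres $\eta_j$, are pairwise disjoint. Put $B_j=B(\eta_j)$, and let $\Pi_j$ be the spectral projection of the Heisenberg operator $x_j=x+p\eta_j$ on $[-B_j,B_j]$. For the state at time zero, $\|\Pi_j\Psi\|^2=u_0$.

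Let $\chi(p)$ vanish for $|p|\le\delta v/2$, equal 1 for $|p|\ge\delta v$, and be linear in between. By (9), $\|(1-\chi)\Psi\|\le\epsilon/8$. Hence
$$\sum_j\|\Pi_j\chi\Psi\|^2\ge(m+1)\Big(u_0-\frac\epsilon4\Big)=1+\frac{(m+1)\epsilon}4.\tag{12}$$

The function $G=\chi^2/p$ satisfies $|G|\le2/\delta v$ and $|dG/dp|\le12/(\delta v)^2$. It also satisfies
$$(\eta_j-\eta_l)\chi^2=x_jG-Gx_l-i\,dG/dp.$$
Using $1/v\le(m+1)(B_j+B_l)$ and the disjointness of the intervals, we get for $j\ne l$
$$\|\Pi_j\chi^2\Pi_l\|\le\frac{14(m+1)(B_j+B_l)}{\delta^2v\,|\eta_j-\eta_l|}\le\frac\epsilon4.$$
The operator matrix $(\Pi_j\chi^2\Pi_l)$ therefore has norm at most $1+m\epsilon/4$. Its norm is the squared norm of the map $\Psi\mapsto(\Pi_j\chi\Psi)_j$, which contradicts (12).

So no $m+1$ intervals are pairwise disjoint. The standard greedy argument now gives at most $m$ points that meet every interval. Let $\tau_1$ be the infimum of the right endpoints. It is finite, since otherwise there would be infinitely many disjoint intervals. The intervals that miss $\tau_1$ lie strictly to its right. No $m$ of them are disjoint, because one could add an interval ending sufficiently close to $\tau_1$. By induction every interval contains one of at most $m$ points $\tau_j$, which is (11). ∎

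### B. Mode equation near the bounces

Put $A=v/\kappa$ and $X=1+k_b/\kappa$. Plancherel's theorem in $\eta$ gives the local smoothing estimate [10]
$$\int|\partial_x\Psi|^2d\eta=\int_0^\infty p\,\big|\hat\Psi(p)e^{ipx}-\hat\Psi(-p)e^{-ipx}\big|^2dp\le2v$$
for every $x$, where $\hat\Psi$ is the momentum wave function. By (3),
$$Y=\int\frac{b'^2}{(b+A)^2}\,d\eta\qquad\text{satisfies}\qquad\mathbb EY\le4\kappa.$$
After discarding probability $\epsilon/6$, we may assume $Y\le C\kappa$. We also assume $u\ge u_0$.

Let $J$ be a connected component of $\{d\le1/\kappa\}\cap[\eta_i,\eta_f]$. Its length is at most $2m/\kappa$, and $b\ge cA$ at both ends. For any $\eta_1,\eta_2\in J$, the Cauchy–Schwarz inequality gives
$$\Big|\ln\frac{b(\eta_1)+A}{b(\eta_2)+A}\Big|\le C\sqrt{\kappa|\eta_1-\eta_2|}.\tag{13}$$
The same holds with $4a_{eq}\ge A$ in place of $A$. Thus ratios of $a$ and of $b$ agree on $J$ within a factor $C$.

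Let $a_J$ be the value of $a$ at the left end of $J$. By (13), throughout $J$,
$$a/a_J\le C,\qquad a_J/a\le C(1+A/b).$$
The vector $\xi=(ka_Jh,\;a^2h'/a_J)$ therefore has norm comparable to $|Z|$ at both ends. It obeys
$$\xi_1'=\lambda\xi_2,\qquad\xi_2'=-\sigma\xi_1,\qquad\lambda=ka_J^2/a^2,\qquad\sigma=ka^2/a_J^2.$$
Since $b\ge\max(b_{\min},cvd)$, we have $\int b^{-2}d\eta\le4m/(cvb_{\min})$. It follows that
$$\int_J\sigma\,d\eta\le C,\qquad\int_J\lambda\,d\eta\le CX.\tag{14}$$

Divide $J$ according to the nearest $\tau_j$, and split each part into the pieces before and after $\tau_j$. Within a piece, let $\eta_1$ be closer to $\tau_j$ than $\eta_2$, and put $t=d(\eta_2)\le1/\kappa$. Equations (11) and (13) give
$$\frac{b(\eta_1)}{b(\eta_2)}\le1+C\sqrt{\kappa t}\,\Big(1+\frac1{c\kappa t}\Big)\le\frac C{\sqrt{\kappa t}}.$$
The integral over all such pairs in a piece is therefore bounded:
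$$Q=\iint\sigma(\eta_1)\lambda(\eta_2)\,d\eta_1d\eta_2\le C\kappa^2\int_0^{1/\kappa}\frac{t\,dt}{\kappa t}\le C.\tag{15}$$

In the time-ordered series for the transfer matrix of $\xi$, the factors $\sigma$ and $\lambda$ alternate. Pair each $\lambda$ with the adjacent $\sigma$ on the side of $\tau_j$. Then $n$ pairs contribute at most $Q^n/n!$. At most one $\sigma$ and one $\lambda$ remain unpaired, and a $\lambda$ remains only if it is the factor nearest to $\tau_j$.

By (14) and (15), the matrices of the pieces after and before $\tau_j$ are thus bounded entry by entry by
$$C\begin{pmatrix}1&X\\1&X\end{pmatrix}\qquad\text{and}\qquad C\begin{pmatrix}X&X\\1&1\end{pmatrix},$$
respectively. Their product, in this order, has entries at most $CX$. Each $\tau_j$ therefore costs a single power of $X$, and
$$\prod_J\|\mathsf T_J\|\le CX^m.\tag{16}$$

### C. Mode equation away from the bounces

Interference can make a trajectory oscillate for an arbitrarily long time. We must show that the resulting resonances change the energy in the band only by a bounded factor.

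The set $\{d\ge1/\kappa\}$ splits into at most $2m$ intervals on which $t=d(\eta)$ is a coordinate. Cut these into blocks $2^n\le\kappa t\le2^{n+1}$, and call $n\ge0$ the level of the block. A dot denotes $d/dt$, and $\mathbb E_*$ is the integral over $u\ge u_0$. Where $t$ runs backwards, we replace $\Psi$ by its complex conjugate.

*Mean amplification in a block.* Let $s_n^2=\kappa^{-1}\int\mathcal H^2d\eta$, integrated over the blocks of level $n$. Equations (3), (5) and (11) give
$$\mathbb E_*s_n^2\le C\,2^{-n}.\tag{17}$$

*Deviation from free motion.* We use a propagation estimate of the type introduced by Graf [11]. For $R\ge v$, put
$$\Phi=\sqrt{R^2t^2+x^2},\qquad K(t)=\int\big(\Phi_t|\Psi|^2+\Phi_x\operatorname{Im}\bar\Psi\Psi_x\big)dx.$$
Then $|K|\le2R$, and the Schrödinger equation gives
$$\dot K=\int\Phi_{xx}\,|(p-x/t)\Psi|^2dx-\frac14\int\Phi_{xxxx}|\Psi|^2dx.$$
Here $\Phi_{xx}$ is positive, and it is at least $1/(12Rt)$ for $|x|\le2Rt$. Also $|\Phi_{xxxx}|\le3/(Rt)^3$. Integrate in $t$, and use (3) and $\kappa\le R^2$. With $q=b/t$, the result is
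$$\int_{1/\kappa}^\infty\frac{dt}t\;\mathbb E\big[(\dot b-q)^2\,\mathbf 1_{q\le2R}\big]\le60R^2.\tag{18}$$

*Largest amplification in a block.* Write a real solution of (6) as $Z=e^\rho(\sin\varphi,\cos\varphi)^T$. Then
$$\rho'=-\mathcal H\cos2\varphi,\qquad\varphi'=k+\mathcal H\sin2\varphi.$$
Take any Lipschitz function $g$. Insert $1=(\varphi'-\mathcal H\sin2\varphi)/k$ in $\int g\cos2\varphi$ and integrate by parts. On any interval and for all $k\ge\kappa$, this gives
$$r\le\int|\mathcal H-g|+\frac1\kappa\Big[\sup|g|+\int\big(|g'|+|g\mathcal H|\big)\Big].\tag{19}$$

Choose $g=(dt/d\eta)\,\nu(b)\,\theta(q/R)/t$, where $\theta$ equals 1 on $[0,1]$, vanishes beyond 2, and is linear in between. Equations (5) and (11) imply
$$|\mathcal H-g|\le\frac{2|\dot b-q|}{cvt}\mathbf 1_{q\le2R}+\frac{2|\dot b|}{Rt},\qquad|g|\le\frac2t,\qquad|g'|+|g\mathcal H|\le\frac C{t^2}\Big(1+\frac{|\dot b|}v\Big).$$

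For each block take the supremum of $r$ over its subintervals and over $k\ge\kappa$. Let $S_L$ be the sum of these suprema over all blocks of level $n<L$. By (18), (19) and the Cauchy–Schwarz inequality,
$$\mathbb E_*S_L\le C\Big(\frac Rv\sqrt L+\frac vRL+1\Big).$$
Since $S_L$ does not depend on $R$, we may choose $R=vL^{1/4}$ and obtain
$$\mathbb E_*S_L\le CL^{3/4}.\tag{20}$$

*Summation.* By (17) and (20), the sums $\sum_n2^{n/4}s_n$ and $\sum_{L=1,2,4,\dots}L^{-7/8}S_L$ have $\mathbb E_*$ at most $C$. Apply Markov's inequality to each, discarding probability $\epsilon/6$ twice. Since $S_L$ is nondecreasing in $L$, the remaining trajectories satisfy
$$s_n\le C\,2^{-n/4},\qquad S_L\le CL^{7/8}\qquad\text{for all }n,L.$$

Let $r_n(k)$ be the sum of $r$ over the blocks of level $n$, each intersected with $[\eta_i,\eta_f]$. The function $1-e^{-2r}$ is subadditive and at most $2\tanh r$. By (8), the band average of $1-e^{-2r_n}$ is therefore at most $Cs_n$. Now use the identity
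$$e^{2\sum_nr_n}=1+\sum_ne^{2(r_0+\dots+r_n)}\big(1-e^{-2r_n}\big).$$
It gives
$$\frac1\kappa\int_\kappa^{2\kappa}e^{2\sum_nr_n}dk\le1+C\sum_ne^{C(n+1)^{7/8}}\,2^{-n/4}\le C.\tag{21}$$

By (16), $N_k\le\|\mathsf T\|^2\le CX^{2m}e^{2\sum_n r_n}$, so (21) proves (10). The total probability discarded is at most $u_0+\epsilon/2=\frac1{m+1}+\epsilon$. This completes the proof of Theorem 1. ∎

### D. Analytical results for large universes

We now consider states with a large and sharply defined amount of radiation. Let $\mu(\tau)>0$ be a probability density such that $\phi=\sqrt\mu$ has square-integrable derivatives of all orders. It plays the role of a distribution of bounce times. Take
$$\Psi(x,0)\propto e^{iPx}\phi(-x/P)\pm e^{-iPx}\phi(x/P),\qquad P\to\infty.\tag{22}$$
Then $v/P\to1$, and the distribution of $|p|/v$ concentrates at 1.

The first term evolves exactly into
$$e^{iPx-iP^2\eta/2}\phi_\eta(\eta-x/P),\qquad\phi_\eta=e^{i\eta\partial^2/2P^2}\phi,$$
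and the second into its mirror image. Uniformly on bounded time intervals, $\phi_\eta\to\phi$ in $L^2$, and the cross term in (2) tends to zero by the Riemann–Lebesgue lemma. Hence $b_u/P$ converges locally uniformly to the solution $y(\eta)>0$ of
$$\int_{\eta-y}^{\eta+y}\mu(\tau)\,d\tau=u.\tag{23}$$

Differentiating (23) shows that $|y'|\le1$. Moreover $|y-|\eta||\le\ell$ whenever $[-\ell,\ell]$ has $\mu$-probability greater than $\max(u,1-u)$.

Let $N_k[y]$ be the graviton number for the scale factor $y$, from $\eta=-\infty$ to $+\infty$. The next lemma is the usual matching formula (see, e.g., Ref. [3]), with the uniform error estimate that we need.

**Lemma 2.** *If $|y'|\le1$, $|y-|\eta||\le\ell$ and $y_{\min}>0$, then $N_k[y]$ exists. As $k\ell\to0$,*
$$N_k[y]=\Big(\frac I{2k}\Big)^2\Big[1+O\big((k\ell)^{1/3}\big)\Big],\qquad I=\int\frac{d\eta}{y^2}\ge\frac2{y_{\min}}.\tag{24}$$
*The error constant depends only on $\ell/y_{\min}$.*

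*Proof.* For $\eta>0$, the vector $W=(kyh,\;yh'+h)^T$ differs from $Z$ by a relative amount at most $1/ky$. It obeys
$$W'=\begin{pmatrix}0&k\\-k&0\end{pmatrix}W+\frac{1-y'}y\begin{pmatrix}-1&0\\-1/ky&1\end{pmatrix}W.\tag{25}$$
We have $1-y'\ge0$ and $\int(1-y')\,d\eta\le2\ell$. Beyond any $t_0\ge2\ell$, the last coefficient therefore has integrated norm $O(\ell/t_0+\ell/kt_0^2)$. The same argument applies for $\eta<0$.

Thus there are solutions $h_\pm$ with $yh_\pm\sim e^{-ik\eta}$ at $\pm\infty$. Writing $h_-=\alpha h_++\beta\bar h_+$, we have
$$N_k[y]=|\beta|^2,\qquad y^2(h_+h_-'-h_+'h_-)=2ik\beta.$$

Put $\zeta=(k\ell)^{1/3}$ and $t_0=\zeta/k$. At $t_0$, Eq. (25) gives $yh_+=1+O(\zeta)$ and $y^2h_+'=-1+O(\zeta)$.

On $[0,t_0]$, $y$ is comparable to $\eta+\ell$. Let $D$ be the maximum of $|y^2h_+'|$ there. Then $h_+=O\big((1+D)/(\eta+\ell)\big)$, and the mode equation shows that $y^2h_+'$ varies by $O((1+D)\zeta^2)$. Hence $y^2h_+'=-1+O(\zeta)$ on the whole interval, and
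$$h_+(0)=[1+O(\zeta)]\int_0^\infty y^{-2}d\eta.$$
Likewise $y^2h_-'=1+O(\zeta)$ at $\eta=0$, and $h_-(0)=[1+O(\zeta)]\int_{-\infty}^0y^{-2}d\eta$. The Wronskian is therefore $I[1+O(\zeta)]$. The lower bound on $I$ follows from $|y'|\le1$. ∎

These limiting spectra are those of the true trajectories, dust included.

**Lemma 3.** *Let $P$, $a_{eq}/P$, $-\eta_i$ and $\eta_f$ tend to infinity. Then $k_b\to1/y_{\min}$, and $N_k\to N_k[y]$ in measure with respect to $(u,k)\in(0,1)\times[\kappa,2\kappa]$.*

*Proof.* For large $P$, $F(P|\eta|/2,\eta)$ is at most an absolute constant times $\int_{|\tau|\ge|\eta|/2}|\phi_\eta|^2d\tau$. Approximate $\phi$ in $L^2$ by a smooth $\tilde\phi$ of compact support, for which
$$\|\tau\tilde\phi_\eta\|\le\|\tau\tilde\phi\|+|\eta|\,\|\tilde\phi'\|/P^2.$$
This shows that the integral is uniformly small once $|\eta|$ and $P$ are large. So, given $u_1>0$, there is $L_0$ such that $b_u\ge P|\eta|/2$ for all $u\ge u_1$, $|\eta|\ge L_0$ and large $P$. This proves the claim about $k_b$.

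For $L\ge L_0$, Eq. (3) now shows that $\int_{|\eta|>L}\mathcal H^2d\eta$, integrated over $u\ge u_1$, is $O(1/L)$. By (8), the values of $r$ for the two outer intervals are small in measure, uniformly in the limit taken. Their sum bounds the difference between the total $r$ and the $r$ of $[-L,L]$.

On $[-L,L]$, $a/P\to y$ uniformly. The transfer matrix converges there, since the system for $(h,a^2h'/P^2)$ contains no derivative of $a$. Finally let $L\to\infty$. ∎

For the limiting trajectories we write $k_b=1/y_{\min}$.

**Theorem 2.** *(a) For every $\mu$ and every $u\ge1/2$,*
$$\Big(\frac{k_b}k\Big)^2\le N_k[y]\le4\Big(\frac{k_b}k\Big)^2\qquad(k\ll k_b),\tag{26}$$
*up to relative errors $O((k/k_b)^{1/3})$ that are uniform in $\mu$ and $u$.*

*(b) Let $\mu(\tau)=M^{-1}\sum_{j=1}^M\mu_1(\tau-j\Delta)$ and $u<1/M$. Let $n_k$ be the graviton number of the trajectory with label $Mu$ for the single density $\mu_1$. As $\Delta\to\infty$, uniformly on $[\kappa,2\kappa]$,*
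$$N_k[y]=n_k\,U_{M-1}^2\Big(\sqrt{1+n_k}\,\cos(k\Delta-\vartheta_k)\Big)+o(1).\tag{27}$$
*Here $U_{M-1}$ is the Chebyshev polynomial of the second kind, and $\vartheta_k$ is continuous and independent of $\Delta$.*

*Proof.* (a) Put the origin of time at the median of $\mu$. The interval in (23) contains the median, so $y\ge|\eta|$. Together with $|y'|\le1$, this gives $y\le|\eta|+y(0)$ and $y(0)\le2y_{\min}$. Lemma 2 applies with $\ell=2y_{\min}$, and
$$\frac2{y_{\min}}\le I\le\int\frac{d\eta}{\max(y_{\min},|\eta|)^2}=\frac4{y_{\min}}.$$

(b) Let $d(\eta)$ now be the distance to the points $j\Delta$. Choose $\ell$ so that $[-\ell,\ell]$ has $\mu_1$-probability greater than $\max(Mu,1-u)$. Then (23) gives $|y-d|\le\ell$ for every $\Delta$.

Apply the estimate following (25) on each half of each gap between these points, and on the two outer half-lines. It shows that where $d\ge L$, the transfer matrix is a free rotation up to $O(1/L)$, uniformly in $\Delta$. On $|\eta-j\Delta|\le L$, $y$ converges uniformly to the translated single-packet trajectory with label $Mu$. In particular $k_b$ converges to the value for that trajectory.

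Let $\Delta\to\infty$ and then $L\to\infty$. Up to $o(1)$ and initial and final phases, the Bogoliubov matrix is $\mathsf B^M$, with
$$\mathsf B=\begin{pmatrix}e^{-ik\Delta}&0\\0&e^{ik\Delta}\end{pmatrix}\begin{pmatrix}\alpha&\bar\beta\\\beta&\bar\alpha\end{pmatrix},\qquad|\beta|^2=n_k,\quad|\alpha|^2=1+n_k.$$
The Cayley–Hamilton theorem gives $\mathsf B^M=U_{M-1}\mathsf B-U_{M-2}$, with the polynomials evaluated at $\frac12\operatorname{tr}\mathsf B$. The off-diagonal entry yields (27), with $\vartheta_k=\arg\alpha$. ∎

For large $n_k$, the average of (27) over its rapid fringes is
$$\binom{2M-2}{M-1}\,n_k^M\,[1+O(1/n_k)].\tag{28}$$
For $M=2$ the average is exactly $2n_k(1+n_k)$.

**Corollary.** *Let $s>0$. Take any sequence of states for which $\operatorname{Prob}(|p|<\delta v)\to0$ uniformly as $\delta\to0$, with bands and endpoints as in Theorem 1. For any numbers $X_n\to\infty$,*
$$\limsup_{n\to\infty}\ \operatorname{Prob}\Big[\frac{k_b}\kappa\ge X_n\ \text{ and }\ \bar N(\kappa)\ge\Big(\frac{k_b}{2\kappa}\Big)^{2s}\Big]\le\frac1{\lceil s\rceil}.\tag{29}$$
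*For every $s$, some such sequence attains equality.*

*Proof.* The inequality is trivial for $s\le1$. For $s>1$ it follows from Theorem 1 with $m=\lceil s\rceil-1<s$ and $\epsilon$ arbitrarily small.

For equality take $M=\lceil s\rceil$ and the density $\mu_1$ of Eq. (30) below. Choose $\kappa$ small, then $\Delta$ large, and then the parameters of Lemma 3 large. By (24), $n_k\ge[1+o(1)](k_b/k)^2$ as $\kappa\to0$ for each $u<1/M$. The band average of $(k_b/k)^{2M}$ is at least $2(k_b/2\kappa)^{2M}$.

Equation (28), Lemma 3 and Fatou's lemma then give $\bar N\ge(k_b/2\kappa)^{2M}$, with $k_b/\kappa$ as large as we wish, on all but an arbitrarily small part of $0<u<1/M$. ∎

### E. Amplitudes and detectors

We evaluate the limiting formulas for $H_0=70\ {\rm km\,s^{-1}Mpc^{-1}}$, which gives $\Omega_*\simeq7.5\times10^{-13}(f_b/{\rm GHz})^4$. The Lorentzian density
$$\mu_1(\tau)=\frac{\eta_b}{\pi(\tau^2+\eta_b^2)}\tag{30}$$
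has, by (23), the trajectories
$$y=\sqrt{\eta^2+\frac{\eta_b^2}{\sin^2\pi u}}-\eta_b\cot\pi u.$$
Its median trajectory, $y=\sqrt{\eta^2+\eta_b^2}$, is exactly the bounce of Ref. [2], and has $I=\pi/\eta_b$.

Take $\bar\eta_b=a_0H_0\eta_b/2=10^{-28}$, which lies in the range considered there. This bounce has $f_b\simeq1.8$ GHz and a curvature radius of about $10^3\ell_{\rm Pl}$. The results are as follows.

i) *One packet, median trajectory.* We find $\Omega_{GW}=\frac{\pi^2}4\Omega_*(f/f_b)^2$, which is $6\times10^{-26}$ at 100 Hz.

ii) *Two packets, $k\Delta\gg1$.* Every trajectory with $u<1/2$ bounces twice, and its fringe-averaged spectrum is flat at long wavelengths. For $u=1/4$,
$$\Omega_{GW}=\frac{\pi^4}8\,\Omega_*\simeq1\times10^{-10}.\tag{31}$$
Smaller $u$ gives larger $I$, so at least this level is reached with probability $1/4$. It is a hundred times the Einstein Telescope sensitivity $\Omega_{GW}\sim10^{-12}$ quoted in Ref. [2].

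iii) *Any density $\mu$, any $u\ge1/2$.* By (26),
$$\Omega_{GW}\lesssim3\times10^{-26}\Big(\frac{f_b}{\rm GHz}\Big)^2\Big(\frac f{100\ \rm Hz}\Big)^2.\tag{32}$$
At 100 Hz this is only about $10^{-22}$ even for a bounce at the Planck density, where $f_b\simeq60$ GHz.

## V. Conclusions

We have extended the study of relic gravitons in the dust–radiation Bohmian bounce from one Gaussian to arbitrary smooth wave functions. Asymptotically, a spectrum of order $\Omega_*(f/f_b)^{4-2s}$ or larger has Born probability at most $1/\lceil s\rceil$, and this value is attained. The reason is that a trajectory with label $u$ has at most $1/u$ deep bounces, and each bounce multiplies the graviton number by at most a constant times $(f_b/f)^2$.

The conclusion of Ref. [2] thus extends to half of the trajectories of every large-universe state (22), and the fraction one half cannot be raised. On the other half, the same matter content can give a flat and observable background at curvatures far below the Planck scale. A detection would exclude the Gaussian state but not the model.

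Two limitations should be noted. First, the constant in Theorem 1 is large and has not been evaluated, so for general states the theorem fixes only exponents and probabilities. The explicit amplitudes refer to the states (22) in the limits described. Second, as in Ref. [2], dust is classical and the perturbations do not act back on the trajectory. Repeated bounces require coherence between the packets, and entanglement with the perturbations could destroy it. Whether (31) survives that effect remains open.
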